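\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newcommand{\R}{\mathbb R}
\newcommand{\Ko}{\mathcal K_o^n}
\newcommand{\So}{\mathcal S_o^n}
\newcommand{\Cpq}{\widetilde C_{p,q}}

\begin{document}
\title[The discrete $L_p$ dual Minkowski problem]
{Solvability and universality of the discrete $L_p$ dual Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs $p\ne q$ for which the $L_p$ dual Minkowski problem
is solvable for every discrete measure not concentrated on a closed
hemisphere. In every dimension and for every star body, the exceptions are
the half-line $p=1<q$ and the region $p\le0$, $q\ge p+1$ with the point
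$(0,1)$ removed. For $p\le0$ and $q>1$, apart from one sequence of values
of $q$ in $(1,2)$, we prove that the problem is universal: given two
disjoint compact sets of parameters, some affine family of discrete
measures is solvable on the first and unsolvable on the second. Thus no
criterion of bounded complexity characterizes the solvable measures. This
applies to the logarithmic and the centro-affine Minkowski problems, already
in the plane.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$. We write $\Ko$ for the convex bodies in $\R^n$ having the
origin as an interior point, and $\So$ for the star bodies whose radial
function is positive and continuous. A finite positive combination of point
masses on $S^{n-1}$ is a \emph{discrete} measure. We call it
\emph{admissible} if its support lies in no closed hemisphere.

Minkowski proved that an admissible measure is the surface area measure of a
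polytope exactly when its barycenter is the origin (see \cite{Schneider}).
This theorem is the model for all later Minkowski problems, in which one
hopes for an equally simple description of some other geometric measure.

Lutwak, Yang and Zhang \cite{LYZ} placed the $L_p$ surface area measures of
\cite{Lutwak} and the dual curvature measures of \cite{HLYZ} in a single
family. For $p,q\in\R$, $K\in\Ko$ and $Q\in\So$, the $L_p$ dual curvature
measure is
\begin{equation}\label{def}
\Cpq(K,Q,\omega)=\frac1n\int_{\nu_K^{-1}(\omega)}
(x\cdot\nu_K(x))^{1-p}\,\|x\|_Q^{q-n}\,d\mathcal H^{n-1}(x),
\end{equation}
where $\omega\subseteq S^{n-1}$ is a Borel set, $\nu_K$ is the Gauss map of
$K$, and $\|\cdot\|_Q$ is the Minkowski functional of $Q$.

\medskip\noindent
{\bf The $L_p$ dual Minkowski problem} \cite{LYZ}:
\emph{Given $p$, $q$ and $Q$, which measures $\mu$ on $S^{n-1}$ have the
form $\Cpq(K,Q,\cdot)$ with $K\in\Ko$?}
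\medskip

We call such a measure \emph{solvable}. A solvable discrete measure is
necessarily admissible. For $q=n$ the question is the $L_p$ Minkowski
problem, which includes the logarithmic problem ($p=0$) and the
centro-affine problem ($p=-n$). For $p=0$ it is the dual Minkowski problem.
We exclude $p=q$, where the measure is invariant under dilations of $K$ and
one asks for solutions only up to a constant factor.

When $q<p$, solutions are unique. The following theorem is due to Lutwak,
Yang and Zhang for polytopes. It was extended to all convex bodies by Wang
and Zhou \cite{WZ}, whose paper is our starting point, and by Xi and Zhang
\cite{XZ}.

\begin{theoremalph}[\cite{LYZ,WZ,XZ}]\label{thmA}
If $q<p$ and $Q\in\So$, then $\Cpq(K,Q,\cdot)$ determines $K\in\Ko$.
\end{theoremalph}

Existence results in that range can be found in \cite{HLYZ2,HZ,Zhao}. For
$p>1$, B\"or\"oczky and Fodor settled the discrete problem, extending the
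case $q=n$ treated in \cite{HugLYZ}.

\begin{theoremalph}[\cite{BF}]\label{thmB}
If $p>1$, $q>0$, $p\ne q$ and $Q\in\So$, then every admissible measure is
solvable.
\end{theoremalph}

Much less is known when $p<\min\{1,q\}$, and most of it concerns $q=n$. Zhu
proved that every admissible measure is then solvable if $0<p<1$
\cite{Zhu2}, and if $p\le0$ and the support is in general position
\cite{Zhu1,Zhu3}. For $p<0$, Shan \cite{Shan} solved the even discrete
problem and found an unsolvable admissible measure in the plane. For $p=0$,
the subspace concentration condition characterizes the even case
\cite{BLYZ}. Without symmetry there are sufficient conditions
\cite{BHZ,CLZ}, a necessary inequality \cite{BH}, and a complete answer for
quadrilaterals \cite{Stancu,LLSX}. Baumbach and Henk \cite{BaH} showed that
the cone-volume vectors of polytopes with given normals form a semialgebraic
set, which need not be convex. In the plane, Baumbach \cite{Ba} found the
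convex hull of its closure. For the discrete dual Minkowski problem, Monahan
\cite{Mon} recently obtained existence in some special classes by a
topological method.

Our first theorem decides when admissibility is the whole answer. Put
\[
\mathcal W=\{(p,q):\ p\le0,\ q\ge p+1\}\setminus\{(0,1)\}.
\]

\begin{thm}\label{main1}
Let $n\ge2$, $Q\in\So$ and $p\ne q$. Every admissible measure is solvable
if and only if $(p,q)$ lies neither in $\mathcal W$ nor on the half-line
$p=1<q$.
\end{thm}

No symmetry or general position is assumed. To our knowledge, existence in
this generality is new for $p<\min\{1,q\}$ and $q\ne n$.

At the point $(1,n)$ of the exceptional half-line, the missing condition is
Minkowski's linear equation. It is natural to look for the missing condition
in $\mathcal W$, which contains the logarithmic and centro-affine problems.
Our second theorem shows that it can be arbitrarily complicated.

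\begin{thm}\label{main2}
Let $n\ge2$, $Q\in\So$, $p\le0$ and $q>1$, and suppose that
$q\notin\{\frac32,\frac43,\frac54,\dots\}$. Let $A_+$ and $A_-$ be disjoint
compact subsets of a cube $T\subset\R^d$. Then there are admissible measures
$\mu_t$, $t\in T$, with a common support and with weights that are affine
functions of $t$, such that $\mu_t$ is solvable for every $t\in A_+$ and
unsolvable for every $t\in A_-$.
\end{thm}

So every compact set is approximated by the solvable part of an affine family
of measures. We call this \emph{universality}, borrowing the word from
Mn\"ev \cite{Mnev}. The dimension $n$ is fixed here, and may be $2$.

Say that a criterion has \emph{complexity at most $s$} if, for each finite
support, it is a Boolean combination of at most $s$ conditions on the
weights, each of which is either membership in a convex set or a polynomial
inequality of degree at most $s$. The sets and polynomials may depend on the
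support in any way. Minkowski's condition and the subspace concentration
condition are convex, so they have complexity one.

\begin{cor}\label{cor}
For $n,Q,p,q$ as in Theorem \ref{main2}, no criterion of finite complexity
characterizes the solvable discrete measures. In particular, this holds in
every dimension $n\ge2$ for the $L_p$ Minkowski problem with $p\le0$, and
for the dual Minkowski problem with $q\ge2$.
\end{cor}

Theorem \ref{main1} rests on an a priori estimate and a degree argument. For
Theorem \ref{main2} we reduce the problem, for a special family of normals,
to a recursion with one free parameter. We then choose the coefficients of
the recursion so that its maximal output imitates a prescribed function of
$t$.

\section{Preliminaries}

Throughout, $k=1-p$ and $B$ is the Euclidean unit ball. The letters $c,C$
denote positive constants that may change from line to line, and $f\asymp g$
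means $cg\le f\le Cg$. Note that $\|x\|_Q\asymp|x|$.

Let $v_1,\dots,v_L$ be nonzero vectors with distinct directions that
positively span $\R^n$. For $h\in(0,\infty)^L$ put
\[
P(h)=\{x:\ x\cdot v_i\le h_i\ \text{for all }i\},\qquad
F_i=P(h)\cap\{x\cdot v_i=h_i\}.
\]
We call $h_i$ the \emph{support number} of $F_i$, and
\begin{equation}\label{mass}
w_i(h)=\frac{h_i^k}{|v_i|}\int_{F_i}\|x\|_Q^{q-n}\,d\mathcal H^{n-1}(x)
\end{equation}
its \emph{mass}. By \eqref{def}, $\Cpq(P(h),Q,\cdot)$ has weight
$|v_i|^pw_i(h)/n$ at $v_i/|v_i|$. The masses are continuous in $(h,p,q)$ and
homogeneous of degree $q-p$ in $h$.

The measure $\Cpq(K,Q,\cdot)$ has the same null sets as the surface area
measure of $K$. If it is discrete, then $K$ is therefore a polytope whose
facet normals form its support. So the discrete problem is to prescribe the
vector $w(h)$.

For $\phi\in GL(n)$, the polytope $\phi P(h)$ has normals $\phi^{-T}v_i$ and
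the same support numbers. Its masses with respect to $Q$ are $|\det\phi|$
times those of $P(h)$ with respect to $\phi^{-1}Q$. In Theorem \ref{main2}
we may thus replace $Q$ by any of its linear images.

The dichotomy in Theorem \ref{main1} comes from the function
\[
\eta(\rho)=\eta_{p,q}(\rho)=\rho^{-p}\Big(1+\int_\rho^1s^{q-2}\,ds\Big),
\qquad 0<\rho\le1 .
\]
It is bounded if $(p,q)\in\mathcal W$, and otherwise it tends to infinity as
$\rho\to0$. If $F\subset CD\,B$ lies in a hyperplane at distance $e\le D$
from the origin, then polar coordinates in that hyperplane give
\begin{equation}\label{upper}
e^k\int_F\|x\|_Q^{q-n}\,d\mathcal H^{n-1}
\le Ce^k\int_e^{e+CD}s^{q-2}\,ds
\le C\,D^{q-p}\,\frac eD\,\eta\Big(\frac eD\Big).
\end{equation}

We use the following standard results.

\emph{Hoffman's bound} \cite{Hoffman}. For every matrix $M$ there is $C$
such that, whenever the polyhedron $\{\xi:M\xi\le b\}$ is nonempty, its
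distance from any point $x$ is at most $C\max_i((Mx-b)_i)_+$.

\emph{Brouwer degree} \cite{Deimling}. An injective continuous map from an
open subset of $\R^L$ to $\R^L$ is open, and has degree $\pm1$ at each point
of its image. A continuous map from a box in $\R^L$ to $\R^L$ has a zero if,
for each $i$, its $i$th component has opposite signs on the two faces
orthogonal to the $i$th axis (the Poincar\'e--Miranda theorem).

\emph{Ridge polynomials} \cite{Pinkus}. The homogeneous polynomials of
degree $r$ on $\R^d$ are spanned by the $r$th powers of linear forms.

\section{Existence}

In Lemmas \ref{facet}--\ref{qlessp} the normals are fixed unit vectors
$u_1,\dots,u_L$. Let $\mathcal P$ be the open set of $h\in(0,\infty)^L$ for
which all $F_i$ are facets. It contains $(1,\dots,1)$. For $h\in\mathcal P$
let $V$ and $r$ be the volume and inradius of $P(h)$, let
$S_i=\mathcal H^{n-1}(F_i)$, and put $D=\max_ih_i$ and $e=\min_ih_i$. Then
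$P(h)\subset CD\,B$. Constants may depend on the normals, on $Q$, and on a
bound for $|p|+|q|$.

We first find a large facet whose distance from the origin is comparable to
the inradius.

\begin{lem}\label{facet}
Let $h\in\mathcal P$.

{\rm(a)} If $\nu\in(0,\infty)^L$ and $\sum_i\nu_iu_i=0$, then
$\sum_i\nu_i\le C\sum_{h_i>r/2}\nu_i$.

{\rm(b)} There is $j$ such that $r/2<h_j\le Cr$, $S_j\ge cV/r$, and every
point of $P(h)$ is within distance $Cr$ of $F_j$.
\end{lem}

\begin{proof}
The system $u_i\cdot\xi\le h_i-r$ has a solution, and the origin violates
each inequality by at most $r$. By Hoffman's bound there is a solution with
$|\xi|\le Cr$. If $h_i\le r/2$, then $u_i\cdot\xi\le-r/2$. Now (a) follows
from $\sum_i\nu_i\,u_i\cdot\xi=0$.

The inward prisms of height $r$ over the facets cover $P(h)$, so
$V\le r\sum_iS_i$. By (a) with $\nu=S$, the facets with $h_i>r/2$ have total
area at least $cV/r$. Since $\sum_ih_iS_i=nV$, those with $h_i\ge\Lambda r$
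have total area at most $nV/(\Lambda r)$. Taking $\Lambda$ large, we find
$j$ with $r/2<h_j\le Cr$ and $S_j\ge cV/r$. By considering pyramids over
$F_j$, we see that the width of $P(h)$ in the direction $u_j$ is at most
$nV/S_j\le Cr$. Hoffman's bound for the system defining $F_j$ gives the last
assertion.
\end{proof}

The a priori estimate is as follows.

\begin{lem}\label{apriori}
Let $\Sigma$ be a compact subset of $\{p<\min\{1,q\}\}$ on which
$\eta_{p,q}(\rho)\to\infty$ uniformly as $\rho\to0$, and let
$\mu\in(0,\infty)^L$. There is $C$ such that $D\le Ce$ whenever
$(p,q)\in\Sigma$ and $w(h)$ is proportional to $\mu$.
\end{lem}

\begin{proof}
All ratios of masses are bounded. Let $j$ be as in Lemma \ref{facet}, and
let $h_i=D$. We first show that $r\ge cD$, so assume that $r/D$ is small. On
$F_i$ we have $|x|\asymp D$, and $S_i\le nV/D$. Hence
\begin{equation}\label{far}
w_i\le CD^{k+q-n-1}V .
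\end{equation}

The facet $F_j$ contains points $x_0,x_1$ with $|x_0|\le Cr$ and
$|x_1|\ge D/2$. For a small constant $c$, the set
$F'=x_1+c(F_j-x_1)\subset F_j$ has area $\asymp S_j$, and $|x|\asymp D$ on
it. For $Cr/D\le s\le1$, the set $x_0+s(F'-x_0)\subset F_j$ has area
$\asymp s^{n-1}S_j$, and $|x|\asymp sD$ on it. These sets are disjoint when
$s$ runs through the powers of a small constant. Summing over those values
of $s$, we get
\[
\int_{F_j}\|x\|_Q^{q-n}\ge cS_jD^{q-n}\sum_ss^{q-1}
\ge c\,\frac Vr\,D^{q-n}\Big(1+\int_{r/D}^1s^{q-2}ds\Big).
\]
With \eqref{far} and $h_j\asymp r$, this gives $w_j/w_i\ge c\,\eta(r/D)$.
Therefore $r\ge cD$.

It follows that $h_j\asymp D$, $S_j\asymp D^{n-1}$ and $w_j\ge cD^{q-p}$.
Applying \eqref{upper} to the nearest facet, we obtain $\rho\eta(\rho)\ge c$
for $\rho=e/D$. But
\[
\rho\eta(\rho)\le\rho^{1-p}+\rho^{\min\{1,q\}-p}\log(1/\rho),
\]
which tends to zero with $\rho$, uniformly on $\Sigma$. Hence $e\ge cD$.
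\end{proof}

In the next proof we choose the origin by maximizing a concave function, a
device of Chou and Wang \cite{CW} and Zhu \cite{Zhu2}.

\begin{lem}\label{degree}
If $p<\min\{1,q\}$ and $(p,q)\notin\mathcal W$, then $w$ maps $\mathcal P$
onto $(0,\infty)^L$.
\end{lem}

\begin{proof}
We first join $(p,q)$ to $(\frac12,n)$ by a path $\Sigma$ to which Lemma
\ref{apriori} applies. If $p>0$, use the segment, on which
$\eta\ge\rho^{-p}$. If $p\le0$ and $q<p+1$, first follow the segment to
$(\frac14,\frac12)$, on which $\eta\ge c\rho^{q-p-1}$. If $(p,q)=(0,1)$,
first follow the segment to $(\frac12,1)$, on which $\eta\ge\log(1/\rho)$.

Fix $\mu\in(0,\infty)^L$. Write $I_i=\int_{F_i}\|x\|_Q^{q-n}$ and
$|h|_1=\sum_lh_l$, and define $X_{p,q}:\mathcal P\to\R^L$ by
\[
X_{p,q}(h)_i=\frac{I_i}{\sum_lh_lI_l}-N_i,\qquad
N_i=|h|_1\,\frac{\mu_ih_i^{p-1}}{\sum_l\mu_lh_l^p}.
\]
At a zero, the scalar product with $h$ gives $|h|_1=1$, and $w(h)$ is
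proportional to $\mu$. By Lemma \ref{apriori}, all $h_i\asymp1$, and then all
$I_i\asymp1$. So along $\Sigma$ the zeros stay in a compact subset of
$\mathcal P$, and the degree of $X_{p,q}$ at $0$ is defined and constant. We
claim that it is $\pm1$. This proves the lemma, because $p\ne q$ and a
dilation turns a zero into a solution of $w(h)=\mu$.

At $(\frac12,n)$ we have $X=S/(nV)-N$. Let $\Pi$ be the orthogonal
projection of $\R^L$ onto $\{(u_i\cdot\xi)_i:\xi\in\R^n\}$. Its kernel
consists of the vectors $\nu$ with $\sum_i\nu_iu_i=0$. It contains $S$, and
we fix in it a vector $\ell$ with positive entries. For $0\le s\le1$ put
\[
Z_s(h)=\Big[\frac S{nV}-(1-s)(N-\Pi N)-s\ell\Big]
-\Pi\big((\mu_ih_i^{-1/2})_i\big).
\]
The bracket lies in $\ker\Pi$. The maps $Z_0$ and $X$ differ only by a
positive factor in the other component, so they have the same degree.

At a zero of $Z_s$ we have $\Pi N=0$ and $S/(nV)=(1-s)N+s\ell$. The scalar
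product with $h$ gives $D\asymp1$, so $N_i\asymp h_i^{-1/2}$. For the index
$j$ of Lemma \ref{facet} we get $c/r\le Cr^{-1/2}+C$, whence $r\ge c$. Lemma
\ref{facet}(a) with $\nu=N$ then bounds every $N_i$. Hence all $h_i\asymp1$
and all $S_i\asymp1$, and the degree of $Z_s$ is independent of $s$.

The map $Z_1$ is injective. Indeed, suppose that $Z_1(h)=Z_1(h')$. Then the
two polytopes have the same $S/V$, so they are translates by Minkowski's
uniqueness theorem. Thus $h'-h$ is in the range of $\Pi$, and
\[
\sum_i\mu_i\big(h_i'^{\,-1/2}-h_i^{-1/2}\big)(h_i'-h_i)=0,
\]
which forces $h'=h$.

Finally, $Z_1$ has a zero. By Minkowski's existence theorem and a dilation,
some polytope has $S/(nV)=\ell$. Place the origin at the point of this
polytope that maximizes $\sum_i\mu_ih_i^{1/2}$. It is an interior point,
because the square root has infinite slope at $0$, and so
$\sum_i\mu_ih_i^{-1/2}u_i=0$. The claim follows.
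\end{proof}

When $q<p$, existence follows from uniqueness.

\begin{lem}\label{qlessp}
If $q<p$, then $w$ maps $\mathcal P$ onto $(0,\infty)^L$.
\end{lem}

\begin{proof}
If $h_i=D$, then $w_i\le CD^{q-p}$. If $h_j=e$, then $F_j$ contains an
$(n-1)$-ball of radius $ce$ about $eu_j$, so $w_j\ge ce^{q-p}$. Therefore
positive upper and lower bounds on the masses give $c\le e\le D\le C$. By
continuity, $w(\mathcal P)$ is closed in $(0,\infty)^L$. It is also open,
since $w$ is injective by Theorem \ref{thmA}.
\end{proof}

For nonexistence we use truncated simplices, in the spirit of the trapezoids
and frustums of \cite{BH,Stancu}.

\begin{lem}\label{nonexist}
If $(p,q)\in\mathcal W$ or $p=1<q$, then some admissible measure is
unsolvable.
\end{lem}

\begin{proof}
Let $p=1<q$, and take the normals of a simplex. All simplices with these
normals are homothetic. If one of them has diameter $D$ and contains the
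origin, then $\int_{F_i}\|x\|_Q^{q-n}\asymp D^{q-1}$ for each $i$, because
$q>1$. So the ratios of the masses cannot be prescribed freely.

Let $(p,q)\in\mathcal W$. Write points as $(z,y)\in\R^{n-1}\times\R$, and
consider the polytopes with $n+2$ facets
\[
z_l\ge-g_l\ \ (1\le l<n),\qquad z_1+\dots+z_{n-1}-y\le g_n,\qquad
-b\le y\le a .
\]
Put $G=g_1+\dots+g_n$. The section at height $y$ is a translate of $G+y$
times the standard simplex, so $b<G$. By \eqref{upper}, the facet $y=-b$ has
mass at most $CG^{q-p}(b/G)\eta(b/G)$.

Some $g_l$ is at least $G/n$. The part of the corresponding facet with
$-b/2\le y\le0$ has area at least $cbG^{n-2}$, and $|(z,y)|\asymp G$ on it.
So this facet has mass at least $cG^{q-p}(b/G)$. Since $\eta$ is bounded,
the mass of the facet $y=-b$ is at most a constant times the largest of the
other masses. It therefore cannot be prescribed freely.
\end{proof}

We can now prove Theorem \ref{main1}, which we state again.

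\begin{thm}
Let $Q\in\So$ and $p\ne q$. Every admissible measure is solvable if and only
if $(p,q)$ lies neither in $\mathcal W$ nor on the half-line $p=1<q$.
\end{thm}

\begin{proof}
Necessity is Lemma \ref{nonexist}. Sufficiency follows from Lemma
\ref{qlessp} if $q<p$, from Theorem \ref{thmB} if $1<p<q$, and from Lemma
\ref{degree} if $p<\min\{1,q\}$.
\end{proof}

\begin{remark}
Suppose that any $n$ of the normals are linearly independent. Then $r\ge cD$
for all $h\in\mathcal P$. Otherwise polytopes with $D=1$ would converge to
one of dimension between $1$ and $n-1$, and the normals of the constraints
that are tight on all of it would contain a dependent set of at most $n$
vectors. The growth of $\eta$ is then not needed in Lemma \ref{apriori}. So
admissible measures with support in general position are solvable throughout
$\mathcal W$, which extends Zhu's theorems \cite{Zhu1,Zhu3} to $q\ne n$.
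\end{remark}

\section{Universality}

In this section $p\le0$ and $q>1$, so that $k\ge1$. We put
$\gamma=1/(q-1)$. Fix $T$, $A_+$, $A_-$ and a continuous function
$f:T\to\R$ with $f=\pm1$ on $A_\pm$.

A \emph{scheme} consists of positive constants $\tau_1,\dots,\tau_R$, with
$R\ge0$ and $\tau=\sum_i\tau_i<1$, positive constants
$\sigma_1,\dots,\sigma_{N-1}$, and affine functions
$\beta_0,\dots,\beta_R,m_1,\dots,m_N$ of $t$ that are positive on $T$. Given
$t\in T$ and $b>0$, start from $b_0=b$ and $x_0=y_0=0$, and define
\begin{align}
x_{i+1}^{q-1}&=x_i^{q-1}+\beta_ib_i^{-k},& b_i&=b_{i-1}+\tau_ix_i,
\label{rec1}\\
h_1&=b_R+(1-\tau)x_{R+1},\label{rec2}\\
y_j^{q-1}&=y_{j-1}^{q-1}+m_jh_j^{-k},& h_{j+1}&=h_j+\sigma_jy_j .
\label{rec3}
\end{align}
The \emph{output} is $\Phi_t(b)=y_N^{q-1}$. It is real analytic in $b$, and
it tends to $0$ as $b\to\infty$. We say that the scheme \emph{separates} if
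\[
\sup_{b>0}\Phi_t(b)>1\ \ \text{for }t\in A_+,\qquad
\Phi_t(b)<1\ \ \text{for }t\in A_-\text{ and all }b>0 .
\]

The following lemma contains all the geometry that we need.

\begin{lem}\label{transfer}
If a separating scheme exists, then the conclusion of Theorem \ref{main2}
holds for every $n\ge2$ and $Q\in\So$.
\end{lem}

\begin{proof}
\emph{Step 1: the measures.}
Write points as $(z,y)\in\R^{n-1}\times\R$, and put $x=z_1+\dots+z_{n-1}$.
Let $\delta>0$ be small. Replacing $Q$ by a linear image, we use the density
$\|(z,\delta y)\|_Q^{q-n}$ in \eqref{mass}. Constants in this proof do not
depend on $\delta$ or $t$.

Consider the polytopes
\[
K=\{(z,y):\ z_l\ge-g_l\ (1\le l<n),\ \ \psi(x)\le y\le a\},\qquad
\psi(x)=\max_s(sx-H_s),
\]
where $s$ runs through the $R+1$ \emph{flat} slopes
$0,\tau_1,\tau_1+\tau_2,\dots,\tau$ and the $N$ \emph{steep} slopes
$1,1+\delta\sigma_1,\dots,1+\delta(\sigma_1+\dots+\sigma_{N-1})$. The normals
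are $-e_l$ (the \emph{walls}), $e_n$ (the \emph{top}), and
$(s,\dots,s,-1)$. They positively span $\R^n$. The support numbers are
$g_l$, $a$ and $H_s$. Except on the walls,
$|v_i|^{-1}d\mathcal H^{n-1}=dz$ in \eqref{mass}. If consecutive slopes
$s<s'$ meet at the breakpoint $\bar x$ of $\psi$, then
\begin{equation}\label{break}
H_{s'}=H_s+(s'-s)\bar x .
\end{equation}

Since $q>1$, the constant
$c_0=\int_{\{z\ge0,\ x\le1\}}\|(z,0)\|_Q^{q-n}dz$ is finite. Let $\mu_t$
correspond to the following masses, each multiplied by $c_0$:
\[
\text{walls: }\delta^{k+q},\qquad
\text{flat facets: }\delta^{k+q-1}\beta_i(t),\qquad
\text{steep facets: }\delta^km_j(t),\qquad
\text{top: }1 .
\]

\emph{Step 2: the limit of the masses.}
Suppose that $\delta\to0$, that $g_l=o(\delta)$, and that $a$ converges to a
positive number, still denoted by $a$. Suppose that the flat and steep
support numbers, divided by $\delta$, converge to positive numbers $b_i$ and
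$h_j$. Suppose also that the right endpoints of the flat pieces of $\psi$,
divided by $\delta$, converge to $x_1,\dots,x_{R+1}$, and that those of the
steep pieces converge to $y_1,\dots,y_N$. Since $\psi(x)=x+O(\delta)$ on the
steep pieces, $y_N=a$.

The masses of the flat facets, the steep facets and the top, divided by
$c_0\delta^{k+q-1}$, $c_0\delta^k$ and $c_0$ respectively, then converge to
\begin{equation}\label{limit}
b_i^k\big(x_{i+1}^{q-1}-x_i^{q-1}\big),\qquad
h_j^k\big(y_j^{q-1}-y_{j-1}^{q-1}\big),\qquad a^{k+q-1}.
\end{equation}
Indeed, after rescaling the flat facets by $1/\delta$, each integral is
taken over a bounded domain that converges to a slice of $\{z\ge0\}$. The
integrand tends to $\|(z,0)\|_Q^{q-n}$. It is dominated by
$C(1+|z|^{q-n})$, which is locally integrable on $\R^{n-1}$.

\emph{Step 3: nonexistence.}
Let $K$ have the prescribed masses for some $t\in T$. Put $g=\sum_lg_l$, and
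define $0<W<X$ by $\psi(W)=0$ and $\psi(X)=a$. The sections of $K$ at
heights $0$ and $a$ are translates of the standard simplex scaled by
$E_0=W+g$ and $E_1=X+g$. All positive slopes lie in $[c,2]$. Hence
\[
E_1-E_0\asymp a,\qquad H_0\le2E_0,\qquad K\subset CE_1B,\qquad
H_s\ge sW .
\]
The masses of the top and of the facet of slope $0$ give
\begin{equation}\label{topbottom}
a^kE_1^{q-1}\asymp1,\qquad \delta^{k+q-1}\le CH_0^kE_0^{q-1}.
\end{equation}

The part of the $l$th wall with $a/2\le y\le a$ has area at least
$caE_1^{n-2}$. On it,
$c\delta(g_l+a)\le\|(z,\delta y)\|_Q\le CE_1$. Therefore,
\begin{equation}\label{wall}
\text{if $g_l+a\ge cE_1$, the $l$th wall has mass at least }
c\,\delta^{q-1}g_l^k\,aE_1^{q-2}.
\end{equation}

We claim that
\begin{equation}\label{key}
E_0^k\,aE_1^{q-2}\le C\delta^k .
\end{equation}
If $W<E_0/2$, then some $g_l\ge E_0/(2n)$, and \eqref{key} follows from
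\eqref{wall}. If $W\ge E_0/2$, then $H_s\ge cE_0$ for all $s>0$, and the
density is $\asymp(x+g)^{q-n}$ on the graph of $\psi$ over $[W,X]$. So the
facets of positive slope have total mass at least
\begin{equation}\label{slant}
cE_0^k\int_W^X(x+g)^{q-2}dx\ge cE_0^k\,aE_1^{q-2}.
\end{equation}
Their total mass is at most $C\delta^k$, which proves the claim.

If $E_0\ge a$, then $E_1\asymp E_0$. Since $k\ge1$, this would give
\[
c\le a^kE_1^{q-1}\le CE_0^k\,aE_1^{q-2}\le C\delta^k,
\]
which is false for small $\delta$. So $E_0<a$, and \eqref{topbottom} gives
$a\asymp E_1\asymp1$. Then \eqref{key} and \eqref{topbottom} give
$E_0\asymp H_0\asymp\delta$, and \eqref{wall} gives
$g_l^k\le C\delta^{k+1}$. Thus $g=o(\delta)$, $W\asymp\delta$, and all
$H_s\ge c\delta$.

If the last flat piece ends at $\bar x>W$, then the argument for
\eqref{slant} shows that the flat facets have total mass at least
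$c\delta^k\int_W^{\bar x}x^{q-2}dx$. Hence $\bar x\le C\delta$ in all cases.
By \eqref{break}, all $H_s\le C\delta$.

Suppose now that such polytopes exist for a sequence $\delta\to0$, with
parameters in $A_-$. Along a subsequence the parameters converge to some
$t\in A_-$, and the assumptions of Step 2 hold. By \eqref{break} and
\eqref{limit}, the limits satisfy \eqref{rec1}--\eqref{rec3} and $y_N=1$. So
$\Phi_t(b_0)=1$, a contradiction. Thus, for small $\delta$, no $\mu_t$ with
$t\in A_-$ is solvable.

\emph{Step 4: existence.}
Let $t_0\in A_+$. The analytic function $\Phi_{t_0}-1$ changes sign from
positive to negative at some point. Choose $b^-<b^+$ on either side of that
point, so close to it that
\[
\Phi_{t_0}(b^-)>1>\Phi_{t_0}(b^+),\qquad y_{N-1}<1\ \text{ on }[b^-,b^+].
\]
For small $\zeta>0$, consider the box of parameters
\begin{gather*}
|\beta_i'-\beta_i(t_0)|\le\zeta\ \ (0\le i\le R),\qquad
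|m_j'-m_j(t_0)|\le\zeta\ \ (1\le j<N),\\
b^-\le b\le b^+,\qquad |a-1|\le\zeta,\qquad
g_-\le g_l\le\delta^{1+1/(2k)} .
\end{gather*}
Compute $b_i$ and $h_j$ from \eqref{rec1}--\eqref{rec3} with the primed
data. Let $K$ have the support numbers $\delta b_i$, $\delta h_j$, $a$ and
$g_l$. By Step 2, the normalized masses of the facets other than the walls
converge, uniformly on the box, to
\[
\beta_i',\qquad m_j'\ \ (j<N),\qquad
h_N^k\big(a^{q-1}-y_{N-1}^{q-1}\big),\qquad a^{k+q-1}.
\]

If $\zeta$ is small, the third expression is less than $m_N(t_0)$ on the
face $b=b^-$, and greater than $m_N(t_0)$ on the face $b=b^+$. Each of the
other expressions lies strictly on opposite sides of its prescribed value on
the two faces of its own parameter. These inequalities persist for the true
masses if $\delta$ is small and $t$ is near $t_0$.

By \eqref{wall}, the $l$th wall has mass at least $c\delta^{k+q-1/2}$ on the
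face $g_l=\delta^{1+1/(2k)}$. This exceeds the prescribed value. For fixed
$\delta$, its mass is $O(g_l^k)$, because $q>1$. So it is below the
prescribed value on the face $g_l=g_-$, if $g_->0$ is small enough.

By the Poincar\'e--Miranda theorem, $\mu_t$ is solvable for all small
$\delta$ and all $t$ in a fixed neighborhood of $t_0$. The compactness of
$A_+$ completes the proof.
\end{proof}

It remains to construct separating schemes. We shall use the constants
\[
x_*=\frac1{1+k\gamma},\qquad b_*=k\gamma x_*,\qquad
\beta=b_*^kx_*^{q-1}.
\]
They are chosen so that $b+(\beta b^{-k})^\gamma$ has minimum $1$, attained
only at $b=b_*$.

If $\gamma$ is not an integer, small $\sigma_j$ and $\tau_i$ are enough. A
\emph{chain} in an interval $J$ is a finite, possibly empty, sequence of
affine functions $T\to J$ that is strictly increasing at every point of $T$.

\begin{lem}\label{dense1}
If $\gamma$ is not an integer, then the functions
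\begin{equation}\label{family}
\ell+\sum_j\sigma_j\big(M_j^{\gamma+1}-M_j^\gamma\big)
-\sum_i\tau_iL_i^{\gamma+1}
\end{equation}
are dense in $C(T)$. Here $\ell$ is affine, $\sigma_j,\tau_i>0$, and $(M_j)$
and $(L_i)$ are chains in $(0,1)$.
\end{lem}

\begin{proof}
For an open interval $J\subset(\frac\gamma{\gamma+1},1)$, let $\mathcal C(J)$
be the closure of the functions \eqref{family} with both chains in $J$. Let
$\mathcal C=\bigcap_J\mathcal C(J)$. If $J'$ and $J''$ are disjoint
subintervals of $J$, then $\mathcal C(J')+\mathcal C(J'')\subset\mathcal
C(J)$. Hence $\mathcal C$ is a closed convex cone, and it contains the
affine functions.

Let $r\ge2$, and suppose that $\mathcal C$ contains all polynomials of
degree less than $r$. Put $U_1(s)=s^{\gamma+1}-s^\gamma$ and
$U_2(s)=-s^{\gamma+1}$. Since $\gamma$ is not an integer, $U_2^{(r)}$ has no
zeros. Moreover,
\[
U_1^{(r)}(s)=-U_2^{(r)}(s)\Big(1-\frac{\gamma+1-r}{(\gamma+1)s}\Big).
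\]
So $U_1^{(r)}$ and $U_2^{(r)}$ have opposite signs on
$(\frac\gamma{\gamma+1},1)$.

Given $J$, choose $J',J''$ as above and $s\in J'$. For a linear form
$\theta$ and small $\rho>0$, the function $\rho^{-r}U_i(s+\rho\theta)$
belongs to $\mathcal C(J')$. Its terms of degree less than $r$ can be
cancelled by an element of $\mathcal C(J'')$. Letting $\rho\to0$, we get
$U_i^{(r)}(s)\theta^r\in\mathcal C(J)$ for $i=1,2$. Thus
$\pm\theta^r\in\mathcal C$, and $\mathcal C$ contains all polynomials of
degree at most $r$. Induction and the Weierstrass theorem finish the proof.
\end{proof}

\begin{lem}\label{scheme1}
If $\gamma$ is not an integer, then a separating scheme exists.
\end{lem}

\begin{proof}
By Lemma \ref{dense1}, we can choose an affine $\ell$, positive numbers
$\sigma_j,\tau_i$, and chains $(M_j)_{1\le j<N}$ and $(L_i)_{1\le i\le R}$
in $(0,1)$, such that
\[
\Psi=\ell+k\sum_j\sigma_j\big(M_j^{\gamma+1}-M_j^\gamma\big)
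+kx_*\sum_i\tau_i\big(1-L_i^{\gamma+1}\big)
\]
satisfies $|\Psi-f|<\frac12$ on $T$. For small $\varepsilon>0$, put
$M_0=L_0=0$, $M_N=1+\varepsilon\ell$ and $L_{R+1}=1$. Consider the scheme
with constants $\varepsilon\sigma_j$ and $\varepsilon\tau_i$, and with
\[
m_j=M_j-M_{j-1},\qquad \beta_i=\beta(L_{i+1}-L_i).
\]

At $\varepsilon=0$ the output is $(b+(\beta b^{-k})^\gamma)^{-k}$. It is at
most $1$, with equality only at $b_*$. At $b=b_*$ we have
$x_i=x_*L_i^\gamma+O(\varepsilon)$ and $y_j=M_j^\gamma+O(\varepsilon)$. Up to
errors $O(\varepsilon^2)$, and using $k\gamma x_*=b_*$, we obtain from
\eqref{rec1}--\eqref{rec3}
\begin{align*}
b_R&=b_*+\varepsilon x_*\sum_i\tau_iL_i^\gamma,\qquad
x_{R+1}=x_*-\varepsilon x_*\sum_i\tau_iL_i^\gamma(1-L_i),\\
h_1&=1-\varepsilon x_*\sum_i\tau_i\big(1-L_i^{\gamma+1}\big),\\
\Phi_t(b_*)&=1+\varepsilon\ell-k(h_1-1)
-\varepsilon k\sum_j\sigma_jM_j^\gamma(1-M_j)=1+\varepsilon\Psi(t).
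\end{align*}
So $\Phi_t(b_*)>1$ on $A_+$ for small $\varepsilon$.

The output is smooth in $(\varepsilon,b,t)$. For $t\in A_-$, its derivative
in $\varepsilon$ is therefore negative when $\varepsilon$ is small and $b$
is in a fixed neighborhood of $b_*$. Hence $\Phi_t(b)<1$ there. Next,
$\Phi_t(b)\le2h_1^{-k}$ and
$h_1\ge\max\{b,\frac12(\beta_0b^{-k})^\gamma\}$, so $\Phi_t(b)<1$ for $b$
outside a fixed compact interval. On the rest of that interval, the same
inequality follows from uniform convergence as $\varepsilon\to0$.
\end{proof}

For $q=2$, which includes the planar $L_p$ Minkowski problem, the functions
\eqref{family} are only quadratic. We replace the small perturbation by two
long runs of the recursion. The first is essentially an Euler scheme for
$h$, and the second is one for $y$. Their discretization errors enter the
output with opposite signs, and the difference can be prescribed.

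Put $\vartheta=4^{-k-1}$. Given affine functions
$0=G_0<G_1<\dots<G_S=\vartheta$ on $T$, a vector $\lambda\in\R^S$ and a
number $\zeta>0$, define
\[
\mathcal E_\lambda(\zeta,t)=\frac k{2(k+1)}\sum_{s=1}^S
\lambda_s\,(G_s-G_{s-1})\log\frac{\zeta+G_s}{\zeta+G_{s-1}} .
\]

\begin{lem}\label{dense2}
The functions $G_s$ and a vector $\xi\in\R^S$ can be chosen so that
$|\mathcal E_\xi(1,\cdot)-f|<\frac12$ on $T$.
\end{lem}

\begin{proof}
Approximate $f$ by a finite sum $\sum_if_i(\theta_i(t))$, where the
$\theta_i$ are linear forms and the $f_i$ are polynomials. Choose distinct
$a_i\in(0,\vartheta)$. By rescaling the $\theta_i$, we may assume that for
some $\rho>0$ the intervals $a_i+\theta_i(T)+[-\rho,\rho]$ are disjoint and
lie in $(0,\vartheta)$.

In $C(\theta_i(T))$, consider the closed span of the functions
\[
u\mapsto\log(1+a'+u)-\log(1+a+u),\qquad a,a'\in[a_i-\rho,a_i+\rho].
\]
Differentiating in $a'$ shows that it contains $(1+a_i+u)^{-r}$ for every
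$r\ge1$. By the Weierstrass theorem it is the whole space. So $f_i$ is
approximated by a finite combination of such differences. We may take them
between consecutive members of a finite increasing list of values $a$.

Let the $G_s$ be $0$, $\vartheta$ and all the resulting functions
$a+\theta_i$, in increasing order. If $G_{s-1}$ and $G_s$ belong to the same
$i$, then $G_s-G_{s-1}$ is a positive constant, which we absorb in $\xi_s$.
For all other $s$, put $\xi_s=0$.
\end{proof}

Fix these $G_s$ and $\xi$. Let $\lambda\in(0,\infty)^S$, and let $\nu$ be a
large integer. Divide each $G_s-G_{s-1}$ into $\lceil\nu/\lambda_s\rceil$
equal parts, and list all the parts in order. We call this list the
\emph{$\lambda$-partition}. Its members are affine functions of size
$\asymp1/\nu$, and their sum is $\vartheta$. All estimates below are uniform
in $t\in T$.

\begin{lem}\label{euler}
Let $c_1,\dots,c_I$ be the $\lambda$-partition. Suppose that
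$\zeta=u_0^{k+1}$ lies in a fixed compact subset of $(0,\infty)$, and that
\[
u_j=u_{j-1}+\frac{c_j}{(k+1)u_{j-1}^k}+e_j,\qquad \sum_j|e_j|=o(1/\nu).
\]
Then
$u_I^{k+1}=\zeta+\vartheta+\nu^{-1}\mathcal E_\lambda(\zeta,t)+o(1/\nu)$.
\end{lem}

\begin{proof}
The $u_j$ stay in a compact subset of $(0,\infty)$. Taylor's formula gives
\[
u_j^{k+1}=u_{j-1}^{k+1}+c_j+\frac k{2(k+1)}\frac{c_j^2}{u_{j-1}^{k+1}}
+O(\nu^{-3}+|e_j|).
\]
In particular, $u_j^{k+1}=\zeta+c_1+\dots+c_j+O(1/\nu)$. Over the parts of
$G_s-G_{s-1}$, the sum of $c_j^2/u_{j-1}^{k+1}$ is therefore a Riemann sum,
equal to
\[
\frac{\lambda_s}\nu(G_s-G_{s-1})\int_{G_{s-1}}^{G_s}\frac{dv}{\zeta+v}
+O(\nu^{-2}).
\]
Summing over $s$ proves the lemma.
\end{proof}

\begin{lem}\label{scheme2}
If $q=2$, then a separating scheme exists.
\end{lem}

\begin{proof}
Take $R=0$ and $\beta_0=\beta$. The initial value $h=b+\beta b^{-k}$ of the
recursion \eqref{rec3} then ranges over $[1,\infty)$. Let $Y_t(h)$ be the
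final value of $y$. Replacing $(m_j,\sigma_j)$ by $(m_j/a,a\sigma_j)$
divides $Y_t$ by $a$. So it is enough to arrange that
\begin{equation}\label{goal}
Y_t(1)^{k+1}>1+\vartheta\ \text{ on }A_+,\qquad
Y_t(h)^{k+1}<1+\vartheta\ \text{ on }A_-\text{ for all }h\ge1 .
\end{equation}

Choose $\lambda,\lambda'\in(0,\infty)^S$ with
$\lambda'-\frac k{1+\vartheta}\lambda=\xi$. We number the steps of
\eqref{rec3} by $j=-N_1,\dots,N_2$, so that $h_{-N_1}=h$ and
$y_{-N_1-1}=0$. Let $(c_j)_{j<0}$ be the $\lambda$-partition, and let
$(c_j)_{j>0}$ be the $\lambda'$-partition. With $\Gamma=\nu^3$ and
$\Lambda=\log\nu$, define
\[
m_j=\begin{cases}
c_j\Gamma^j/(k+1),&j<0,\\
(1+\vartheta)^{k/(k+1)},&j=0,\\
c_j\Lambda^{jk}/(k+1),&j>0,
\end{cases}
\qquad
\sigma_j=\begin{cases}
\Gamma^{-j},&j<0,\\
\Lambda^{j+1}-\Lambda^j,&j\ge0.
\end{cases}
\]

Since all $h_j\ge1$, we have $y_{j-1}\le\Gamma^{j-1}$ for $j\le0$. Hence
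\begin{equation}\label{run1}
h_{j+1}=h_j+\frac{c_j}{(k+1)h_j^k}+O(\nu^{-3})\quad(j<0),\qquad
y_0=m_0h_0^{-k}+O(\nu^{-3}).
\end{equation}
For $j\ge1$ put $\theta_j=h_j/(\Lambda^jy_{j-1})$. Then
\begin{equation}\label{run2}
y_j=y_{j-1}+\frac{c_j}{(k+1)\theta_j^ky_{j-1}^k},\qquad
\theta_j=1-\frac1\Lambda+\frac{h_{j-1}}{\Lambda^jy_{j-1}}\ge\frac12 .
\end{equation}

\emph{Case 1: $y_0<\frac12$.}
Let $d_j=y_j-y_{j-1}=m_jh_j^{-k}$. As $h_j$ increases with $j$, we have, for
$j\ge1$,
\[
d_j\le\frac{m_j}{m_{j-1}}\,d_{j-1}\le C\Lambda^ky_{j-1}.
\]
By \eqref{run2}, also $d_j\le2^kc_jy_{j-1}^{-k}$. Together these give
$d_j^{k+1}\le C\Lambda^{k^2}/\nu=o(1)$. So the first $y_j$ that reaches
$\frac12$, if there is one, is at most $\frac12+o(1)$. The later increments
add up to at most $4^k\vartheta=\frac14$. Thus $Y_t(h)<1$ for large $\nu$,
uniformly in this case.

\emph{Case 2: $y_0\ge\frac12$.}
This case includes $h=1$. By \eqref{run1}, $h\le h_0\le C$ and $y_0\le C$.
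Put $\zeta=h^{k+1}\in[1,C]$ and
\[
\varphi(\zeta)=\Big(\frac{1+\vartheta}{\zeta+\vartheta}\Big)^k .
\]
Lemma \ref{euler} and \eqref{run1} give
\[
y_0^{k+1}=\varphi(\zeta)
+\nu^{-1}\varphi'(\zeta)\,\mathcal E_\lambda(\zeta,t)+o(1/\nu).
\]

By \eqref{run2}, $d_j=O(1/\nu)$ for $j\ge1$, and
$|\theta_1-1|\le C/\Lambda$. For $j\ge2$,
\[
|\theta_j-1|=\frac1\Lambda
\Big|\theta_{j-1}\frac{y_{j-2}}{y_{j-1}}-1\Big|
\le\frac1\Lambda\Big(|\theta_{j-1}-1|+\frac C\nu\Big).
\]
There are $O(\nu)$ steps, so $\sum_j|\theta_j-1|\le C/\Lambda$. Replacing
each $\theta_j$ by $1$ in the first formula of \eqref{run2} thus produces
errors of total size $O(1/(\nu\Lambda))=o(1/\nu)$. Lemma \ref{euler} applies
again, and yields
\[
Y_t(h)^{k+1}=\varphi(\zeta)+\vartheta+\frac1\nu
\Big[\mathcal E_{\lambda'}(\varphi(\zeta),t)
+\varphi'(\zeta)\,\mathcal E_\lambda(\zeta,t)\Big]+o(1/\nu).
\]

On $[1,C]$ we have $\varphi'\le-c$, and the bracket has a bounded derivative
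in $\zeta$. For large $\nu$, the right side without the error term is
therefore decreasing in $\zeta$. Since $\varphi(1)=1$ and
$\varphi'(1)=-k/(1+\vartheta)$, its value at $\zeta=1$ is
\[
1+\vartheta+\nu^{-1}\mathcal E_\xi(1,t).
\]
By Lemma \ref{dense2}, $\mathcal E_\xi(1,t)>\frac12$ on $A_+$ and
$\mathcal E_\xi(1,t)<-\frac12$ on $A_-$. Together with Case 1, this proves
\eqref{goal} for large $\nu$.
\end{proof}

We can now prove Theorem \ref{main2}, which we state again.

\begin{thm}
Let $Q\in\So$, $p\le0$ and $q>1$, with
$q\notin\{\frac32,\frac43,\frac54,\dots\}$. For any disjoint compact sets
$A_+,A_-\subset T$ there is an affine family of admissible measures $\mu_t$,
$t\in T$, with a common support, which is solvable on $A_+$ and unsolvable
on $A_-$.
\end{thm}

\begin{proof}
Either $\gamma$ is not an integer or $q=2$. Lemma \ref{scheme1} or Lemma
\ref{scheme2} provides a separating scheme, and Lemma \ref{transfer}
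applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
On a segment of weight vectors, a criterion of complexity at most $s$
defines a set whose number of components is bounded in terms of $s$. Take
$d=1$ in Theorem \ref{main2}, and let $A_+$ and $A_-$ be finite sets whose
points alternate. The solvable part of the resulting segment has at least as
many components as $A_+$ has points, and this number is arbitrary.
\end{proof}

\begin{remark}
We have not proved universality in the part of $\mathcal W$ where $q\le1$,
or for $q=1+1/j$ with an integer $j\ge2$. For these parameters, Theorem
\ref{main1} shows that admissibility is not sufficient, but we do not know
whether a criterion of finite complexity exists.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} T. Baumbach, \emph{On the discrete logarithmic Minkowski
problem in the plane}, arXiv:2601.13159.

\bibitem{BaH} T. Baumbach and M. Henk, \emph{On polynomial inequalities for
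cone-volumes of polytopes}, arXiv:2506.15370.

\bibitem{BF} K. J. B\"or\"oczky and F. Fodor, \emph{The $L_p$ dual Minkowski
problem for $p>1$ and $q>0$}, J. Differential Equations 266 (2019),
7980--8033.

\bibitem{BH} K. J. B\"or\"oczky and P. Heged\H{u}s, \emph{The cone volume
measure of antipodal points}, Acta Math. Hungar. 146 (2015), 449--465.

\bibitem{BHZ} K. J. B\"or\"oczky, P. Heged\H{u}s and G. Zhu, \emph{On the
discrete logarithmic Minkowski problem}, Int. Math. Res. Not. (2016),
1807--1838.

\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang and G. Zhang,
\emph{The logarithmic Minkowski problem}, J. Amer. Math. Soc. 26 (2013),
831--852.

\bibitem{CLZ} S. Chen, Q.-R. Li and G. Zhu, \emph{The logarithmic Minkowski
problem for non-symmetric measures}, Trans. Amer. Math. Soc. 371 (2019),
2623--2641.

\bibitem{CW} K.-S. Chou and X.-J. Wang, \emph{The $L_p$-Minkowski problem
and the Minkowski problem in centroaffine geometry}, Adv. Math. 205 (2006),
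33--83.

\bibitem{Deimling} K. Deimling, \emph{Nonlinear Functional Analysis},
Springer, 1985.

\bibitem{Hoffman} A. J. Hoffman, \emph{On approximate solutions of systems
of linear inequalities}, J. Res. Nat. Bur. Standards 49 (1952), 263--265.

\bibitem{HLYZ} Y. Huang, E. Lutwak, D. Yang and G. Zhang, \emph{Geometric
measures in the dual Brunn--Minkowski theory and their associated Minkowski
problems}, Acta Math. 216 (2016), 325--388.

\bibitem{HLYZ2} Y. Huang, E. Lutwak, D. Yang and G. Zhang, \emph{The
$L_p$-Aleksandrov problem for $L_p$-integral curvature}, J. Differential
Geom. 110 (2018), 1--29.

\bibitem{HZ} Y. Huang and Y. Zhao, \emph{On the $L_p$ dual Minkowski
problem}, Adv. Math. 332 (2018), 57--84.

\bibitem{HugLYZ} D. Hug, E. Lutwak, D. Yang and G. Zhang, \emph{On the $L_p$
Minkowski problem for polytopes}, Discrete Comput. Geom. 33 (2005),
699--715.

\bibitem{LLSX} Y. Liu, X. Lu, Q. Sun and G. Xiong, \emph{The logarithmic
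Minkowski problem in $\R^2$}, Pure Appl. Math. Q. 20 (2024), 869--902.

\bibitem{Lutwak} E. Lutwak, \emph{The Brunn--Minkowski--Firey theory I.
Mixed volumes and the Minkowski problem}, J. Differential Geom. 38 (1993),
131--150.

\bibitem{LYZ} E. Lutwak, D. Yang and G. Zhang, \emph{$L_p$ dual curvature
measures}, Adv. Math. 329 (2018), 85--132.

\bibitem{Mnev} N. E. Mn\"ev, \emph{The universality theorems on the
classification problem of configuration varieties and convex polytopes
varieties}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem{Mon} C. Monahan, \emph{A topological approach to the discrete dual
Minkowski problem}, arXiv:2611.13375.

\bibitem{Pinkus} A. Pinkus, \emph{Ridge Functions}, Cambridge University
Press, 2015.

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski
Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Shan} J. Shan, \emph{The discrete $L_p$ Minkowski problem for
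negative $p$}, arXiv:2609.01429.

\bibitem{Stancu} A. Stancu, \emph{The discrete planar $L_0$-Minkowski
problem}, Adv. Math. 167 (2002), 160--174.

\bibitem{WZ} H. Wang and J. Zhou, \emph{Uniqueness and continuity of the
solution to $L_p$ dual Minkowski problem}, arXiv preprint, March 2021.

\bibitem{XZ} D. Xi and Z. Zhang, \emph{The $L_p$ Brunn--Minkowski
inequalities for dual quermassintegrals}, Proc. Amer. Math. Soc. 150 (2022),
3075--3086.

\bibitem{Zhao} Y. Zhao, \emph{The dual Minkowski problem for negative
indices}, Calc. Var. Partial Differential Equations 56 (2017), Art. 18.

\bibitem{Zhu1} G. Zhu, \emph{The logarithmic Minkowski problem for
polytopes}, Adv. Math. 262 (2014), 909--931.

\bibitem{Zhu2} G. Zhu, \emph{The $L_p$ Minkowski problem for polytopes for
$0<p<1$}, J. Funct. Anal. 269 (2015), 1070--1094.

\bibitem{Zhu3} G. Zhu, \emph{The $L_p$ Minkowski problem for polytopes for
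$p<0$}, Indiana Univ. Math. J. 66 (2017), 1333--1350.

\end{thebibliography}
\end{document}
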